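# Poles and denominators of enumerative invariants in self-dual categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The no-pole theorem for self-dual categories says that the motivic invariants counting orthogonal or symplectic objects are regular at $\mathbb L=1$, and so have rational Euler characteristics. We prove that their virtual Poincaré functions are regular at every root of unity of odd order, and that the numerical invariants, including Donaldson–Thomas invariants of Calabi–Yau threefolds, lie in $\mathbb Z[1/2]$. We find the optimal bounds on the remaining poles and on the power of $2$. No genericity, smoothness or orientation is assumed.

These results come from an integrality theorem for general algebraic stacks, which also gives a multiple cover formula with integral BPS invariants. An example shows that this formula, and a conjectured wall-crossing formula, fail for invariants weighted by the Behrend function.

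## 1. Introduction

**1.1.1.** The motive of a moduli stack usually has a pole at $\mathbb L=1$, so the stack has no Euler characteristic. A *no-pole theorem* says that a suitable combination of stacks of filtrations removes this pole, or reduces it to the least possible order. Such theorems are known in the following settings:

1. Abelian categories, by Joyce [J2, Theorem 8.7], with another approach by Behrend–Ronagh [BR].
2. Self-dual categories, by Bu [B1, Theorem 5.6.3], revisited in [B2].
3. General algebraic stacks, by Bu–Ibáñez Núñez–Kinjo [BIK].

These theorems concern the single point $\mathbb L=1$, and the invariants they produce are rational numbers. In this paper we strengthen them at all roots of unity, and in the self-dual case we determine which denominators can occur.

**1.1.2.** Earlier work on integrality requires a symmetry condition on the moduli problem. For quivers, it includes Kontsevich–Soibelman [KS], Efimov [E] and Davison–Meinhardt [DM]. Young [Y] studied symmetric self-dual quivers. He conjectured a factorization involving $\mathbb Z_2$-equivariant BPS invariants, and proved it for loop quivers and some other cases.

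Cohomological integrality for symmetric stacks with good moduli spaces is due to Hennecart [H], Bu–Davison–Ibáñez Núñez–Kinjo–Pădurariu [BDIKP], and Hennecart–Kinjo [HK]. A multiple cover formula based on it is announced in [BDIKP]. In the self-dual case, such a formula was asked for in [B1, §6.4].

**1.1.3.** Our main result is the following. Let $\epsilon^{\rm sd}_\theta(\tau)$ be the stack function of [B1], for any self-dual weak stability condition $\tau$. Let $n$ be the largest number of hyperbolic summands $E\oplus E^\vee$ in a semistable self-dual object of class $\theta$. Let $\nu$ be any integer-valued constructible function, and write $\mathrm P$ for the virtual Poincaré function, with $\mathbb L=y^2$. Theorem 3.2.3 states that

$$\mathrm P(\nu\cdot\epsilon^{\rm sd}_\theta(\tau))\cdot\prod_{m=1}^n\Phi_{2m}(\mathbb L)^{\lfloor n/m\rfloor}\ \in\ \mathbb Z[\tfrac12][y^{\pm1}],\tag{1.1}$$

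$$\int\nu\cdot\epsilon^{\rm sd}_\theta(\tau)\,d\chi\ \in\ 2^{-(2n+v_2(n!))}\,\mathbb Z\ \subset\ 8^{-n}\,\mathbb Z .\tag{1.2}$$

Here $\Phi_k$ is the $k$-th cyclotomic polynomial, and $v_2$ is the $2$-adic valuation. All the exponents are optimal for every $n$ (§5.1).

Taking $\nu$ to be $1$ or the Behrend function, (1.2) applies to the invariants ${}^\chi\mathrm J^{\rm sd}_\theta$ and $\mathrm{DT}^{\rm sd}_\theta$ of [B1, B2]. By contrast, every prime occurs in the denominators of the invariants of Joyce–Song [JS].

We also prove the following.

- For general stacks, the poles of the epsilon motives of [BIK] are controlled by automorphisms of special faces (Theorem 3.1.1).
- For generic $\tau$, the self-dual invariants satisfy a multiple cover formula (Theorem 4.1.2). Its numerical form is
$$\sum_\theta \mathrm{DT}^{\rm sd,naïve}_\theta\,x^\theta=\sum_\rho\Omega^{\rm sd}_\rho\,x^\rho\prod_{\alpha=\alpha^\vee}(1-x^{\bar\alpha})^{-(-1)^{\chi(\alpha,\rho)}\Omega^D_\alpha/4},\qquad \Omega^{\rm sd}_\rho,\ \Omega^D_\alpha\in\mathbb Z.\tag{1.3}$$
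- With Behrend weights, both (1.3) and the wall-crossing conjecture of [B1, §6.5] are false (§5.2).

The positive results all follow from Theorem 2.2.2. The identity in that theorem has the shape of the trace of the isomorphism in [BDIKP]. What is new is that it holds without smoothness, symmetry or a good moduli space. This allows us to apply it to arbitrary strata of stacks of filtrations.

**1.1.4.** Our statements on poles concern the virtual Poincaré function. For general stacks they cannot be lifted to the ring of motives (Remark 3.1.3), and we do not know whether (1.1) can. We also do not prove a multiple cover formula for the vanishing cycle invariants of Calabi–Yau threefolds.

**1.1.5.** In §2 we state the integrality theorem and relate it to virtual ranks. We deduce the no-pole theorems in §3 and the multiple cover formula in §4. Two examples are computed in §5. The integrality theorem is proved in Appendix A.

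**1.1.6. Notations and conventions.** Stacks are algebraic and locally of finite type over $\mathbb C$, with affine diagonal. If a finite group containing $g$ acts on a finite type stack $\mathcal Y$, put

$$\mathrm P(\mathcal Y;g)=\sum_{i,k}(-1)^i\operatorname{tr}\bigl(g\mid \mathrm{gr}^W_kH^i_c(\mathcal Y,\mathbb Q)\bigr)\,y^k\ \in\ \mathbb Z((y^{-1})).$$

See [T] for weights on the cohomology of stacks. This series is additive over invariant stratifications. We write $\mathrm P(\mathcal Y)=\mathrm P(\mathcal Y;1)$, and extend it linearly to stack functions. It is the expansion of a rational function, whose value at $y=1$ is the Euler characteristic used in [B1].

A *virtual character* of a finite group is a series in $y$ whose coefficients are integral combinations of characters of representations over $\mathbb Q$.

## 2. Stacks and faces

### 2.1. Faces

**2.1.1. Definition.** We recall some notions from [BHIK]. A point of $\mathrm{Map}(B\mathbb G_m^j,\mathcal X)$ is a pair $(x,\iota)$, with $\iota\colon\mathbb G_m^j\to\operatorname{Aut}(x)$ a homomorphism. A *face* $\mathfrak a$ of dimension $j$ is a connected component $\mathcal X_{\mathfrak a}$ on which $\iota$ is injective. We write $F_{\mathfrak a}=\mathbb Q^j$ for the rational cocharacter space.

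A *morphism* $i\colon\mathfrak a\to\mathfrak b$ is an embedding of tori such that restriction along $i$ maps $\mathcal X_{\mathfrak b}$ into $\mathcal X_{\mathfrak a}$. Thus every subspace $F\subset F_{\mathfrak b}$ determines a face, also denoted by $F$. The group $\operatorname{Aut}(\mathfrak a)$ acts on $F_{\mathfrak a}$ and on $\mathcal X_{\mathfrak a}$.

The face $\mathfrak a$ is *special* if no morphism to a face $\mathfrak b$ of larger dimension induces an isomorphism $\mathcal X_{\mathfrak b}\simeq\mathcal X_{\mathfrak a}$. Sums over faces are taken up to isomorphism.

**2.1.2.** We call $\mathcal X$ *bounded* if it and all the $\mathcal X_{\mathfrak a}$ are of finite type. Quotients of varieties by $\mathrm{GL}(N)$ are bounded, and every finite type stack has a finite stratification by such quotients [K, Proposition 3.5.9].

For bounded $\mathcal X$, the sets $\operatorname{Hom}(\mathfrak a,\mathfrak b)$ are finite, by Lemma A.1.1. For $g\in\operatorname{Aut}(\mathfrak a)$ and $h\in\operatorname{Aut}(\mathfrak b)$, put

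$$N(\mathfrak a,g;\mathfrak b,h)=\#\{\,i\colon\mathfrak a\to\mathfrak b\mid hi=ig\,\}.$$

### 2.2. The integrality theorem

**2.2.1. Definition.** An integer-valued function $d$ on isomorphism classes of faces is *even* if it has the following property. For each face $\mathfrak b$, there are integers $n_{\mathfrak b}(H)$, indexed by hyperplanes $H\subset F_{\mathfrak b}$ and almost all zero, such that

$$d(F)=d(\mathfrak b)+2\sum_{H\supset F}n_{\mathfrak b}(H)\qquad\text{for all subspaces }F\subset F_{\mathfrak b}.\tag{2.1}$$

For example, $d=0$ is even.

Choose a primitive integral equation $\ell_H$ for each $H$, and let $\Delta_{\mathfrak b}=\prod_H\ell_H^{\,n_{\mathfrak b}(H)}$. An automorphism $h$ of $\mathfrak b$ multiplies $\Delta_{\mathfrak b}$ by a sign $\operatorname{sgn}(h)$. By (2.1), $\Delta_F$ is, up to a scalar, the restriction to $F$ of the product of those factors of $\Delta_{\mathfrak b}$ with $H\not\supset F$. Define

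$$A(\mathfrak a,g)=\operatorname{sgn}(g)\,(-y)^{-d(\mathfrak a)}\,\mathrm P(\mathcal X_{\mathfrak a};g).$$

Let $T$ be a maximal torus of a stabilizer $\operatorname{Aut}(x)$, with face $\mathfrak t$. A hyperplane $H\subset F_{\mathfrak t}$ is a *wall* if it is the kernel of a non-zero weight of $\operatorname{Lie}\operatorname{Aut}(x)$, or if $n_{\mathfrak t}(H)\ne0$. A face is *flat* if it is an intersection of walls for some $x$ and $T$. We allow the empty intersection $F_{\mathfrak t}$.

**2.2.2. Theorem.** *Let $\mathcal X$ be a bounded stack, and $d$ an even function. There are unique class functions $b(\mathfrak b,-)$ on the groups $\operatorname{Aut}(\mathfrak b)$, zero for all but finitely many $\mathfrak b$, such that for all $(\mathfrak a,g)$,*

$$A(\mathfrak a,g)=\sum_{\mathfrak b}\frac1{|\operatorname{Aut}(\mathfrak b)|}\sum_{h\in\operatorname{Aut}(\mathfrak b)}N(\mathfrak a,g;\mathfrak b,h)\,b(\mathfrak b,h).\tag{2.2}$$

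*They vanish unless $\mathfrak b$ is flat. Moreover,*

$$\Omega(\mathfrak b,h)=\det(\mathbb L-h\mid F_{\mathfrak b})\cdot b(\mathfrak b,h)$$

*is a virtual character with values in $\mathbb Z[y^{\pm1}]$.*

The proof is given in Appendix A.

### 2.3. Virtual rank projections

**2.3.1.** We use Joyce's virtual rank projections $\Pi_k$ [J1, §5] in the following intrinsic form; compare [BIK, §5]. For a bounded stack $\mathcal R$, there are stack functions $\pi_{\mathfrak c}$, zero for almost all faces $\mathfrak c$, such that

$$[\mathcal R_{\mathfrak a}]=\sum_{\mathfrak c}|\operatorname{Hom}(\mathfrak a,\mathfrak c)|\,\pi_{\mathfrak c}\quad\text{for all }\mathfrak a,\qquad \Pi_k[\mathcal R]=\sum_{\dim\mathfrak c=k}\pi_{\mathfrak c}.\tag{2.3}$$

For $\mathcal R=[X/G]$, this is a regrouping of Joyce's definition. One applies Möbius inversion to the function $S\mapsto\frac{|W_S|}{|W|}[X^S/C_G(S)]$ on subtori of a maximal torus, where $W_S$ is the subgroup of the Weyl group $W$ fixing $S$ pointwise. Sorting the resulting terms by faces gives the $\pi_{\mathfrak c}$.

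The $\Pi_k$ commute with representable pushforwards. They therefore respect stratifications, and commute with multiplication by constructible functions. A stack function has *pure virtual rank* $k$ if it is fixed by $\Pi_k$.

**2.3.2. Lemma.** *For a bounded stack $\mathcal R$, with $d=0$, we have*

$$\mathrm P(\Pi_k[\mathcal R])=\sum_{\mathfrak b}\frac1{|\operatorname{Aut}(\mathfrak b)|}\sum_{h\colon\dim F_{\mathfrak b}^h=k}\frac{\Omega(\mathfrak b,h)}{\det(\mathbb L-h\mid F_{\mathfrak b})}.$$

*Proof.* We have $N(\mathfrak a,1;\mathfrak b,h)=|\operatorname{Hom}(\mathfrak a,F^h_{\mathfrak b})|$. So (2.2) with $g=1$ gives a finitely supported solution of the system obtained by applying $\mathrm P$ to the first equation in (2.3). Its value at $\mathfrak c$ is the sum of $b(\mathfrak b,h)/|\operatorname{Aut}(\mathfrak b)|$ over the pairs with $F_{\mathfrak b}^h\simeq\mathfrak c$.

Such a solution is unique: take $\mathfrak a$ of maximal dimension among the faces where two solutions differ. Hence this value is $\mathrm P(\pi_{\mathfrak c})$. ∎

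## 3. No-pole theorems

### 3.1. General stacks

Write $\mathrm{Filt}(\mathcal X)=\mathrm{Map}([\mathbb A^1/\mathbb G_m],\mathcal X)$, which is representable over $\mathcal X$.

**3.1.1. Theorem.** *Let $a$ be a finite $\mathbb Q$-linear combination of finite type locally closed substacks of $\mathrm{Filt}(\mathcal X)$, regarded as a stack function on $\mathcal X$. If $a$ has pure virtual rank $k$, then $\mathrm P(a)$ is a finite sum of terms*

$$\frac{p(y)}{\det(\mathbb L-h\mid F_{\mathfrak a})},\qquad p\in\mathbb Q[y^{\pm1}],$$

*where $\mathfrak a$ is a special face of $\mathcal X$, and $h\in\operatorname{Aut}(\mathfrak a)$ has finite order and satisfies $\dim F_{\mathfrak a}^h=k$.*

*Proof.* After stratifying, $a=\sum c_l[\mathcal R_l]$ with each $\mathcal R_l$ bounded, and then $a=\sum c_l\,\Pi_k[\mathcal R_l]$. A face $\mathfrak b$ of $\mathcal R_l$ determines a face $\mathfrak a$ of $\mathcal X$ with the same torus, and $\operatorname{Aut}(\mathfrak b)\subset\operatorname{Aut}(\mathfrak a)$. By Lemma 2.3.2, it suffices to show that $\mathfrak a$ is special when $\mathfrak b$ is flat.

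Let $\mathfrak b$ be given by a subtorus $S$ cut out by walls in a maximal torus $T\subset\operatorname{Aut}(r)$. Let $C$ be the centralizer of $S$. A central torus of $C$ lies in $T$, and is killed by every adjoint weight that vanishes on $S$. It is therefore contained in $S$.

The pair $(r,S)$ is a filtered point of $\mathcal X_{\mathfrak a}$, with automorphism group $C$. If $\mathfrak a$ were not special, a larger torus would be central in $C$, a contradiction. ∎

**3.1.2.** For finite type stacks, the epsilon motives $\epsilon^{(k)}_{\mathcal X}(\mu)$ of [BIK] are combinations of components of $\mathrm{Filt}(\mathcal X)$, and have pure virtual rank $k$ by the no-pole theorem proved there. So Theorem 3.1.1 applies to them, and to their products with constructible functions.

For example, in an abelian category, special faces are direct sum decompositions, and their automorphisms permute summands of equal class. A permutation with a one-dimensional fixed space is a single cycle. Hence, for any stability condition, $\mathrm P(\epsilon_\alpha)$ is a sum of terms $p(y)/(\mathbb L^k-1)$, where $\alpha$ is $k$ times a class.

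**3.1.3. Remark.** Theorem 3.1.1 fails in the ring of motives itself. Let $S$ be an Enriques surface, and $\mathcal X\to S$ the $\mathbb G_m$-gerbe of its non-trivial Brauer class. Then $[\mathcal X]$ has pure virtual rank $1$, and the theorem allows only the denominator $\mathbb L-1$.

The Brauer class is represented by a $\mathbb P^1$-bundle $Y\to S$, and $[Y]=(\mathbb L^2-1)[\mathcal X]$. By [Bi], the mod $2$ Poincaré polynomial $p$ of smooth projective varieties extends to motives, with $p(\mathbb L)=t^2$. The Euler class of the sphere bundle $Y\to S$ generates $H^3(S,\mathbb Z)=\mathbb Z_2$. The Gysin sequence and Poincaré duality then give

$$p(Y)=(1+t^2)\,p(S)-t^2(1+t)^2.$$

So $p(\mathcal X)$ has a pole at $t^2=-1$.

### 3.2. Self-dual categories

**3.2.1. The setting.** Let $\mathcal A$ be a self-dual category and $\tau$ a self-dual weak stability condition, under the hypotheses of [B1, Theorem 5.6.3]. As in [B2], we take the splitting of idempotents to hold in families, so that graded points are graded objects.

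From now on, $\mathcal M_\alpha$ denotes the stack of semistable objects of slope $0$ and class $\alpha$, and $\mathcal M^{\rm sd}_\theta$ the stack of semistable self-dual objects of class $\theta$. These are of finite type, and we only consider classes for which they are non-empty. Semistable objects of slope $0$ are closed under direct sums and summands.

Write $\bar\alpha$ for the class of $E\oplus E^\vee$, where $E$ has class $\alpha$. There are finitely many decompositions $\theta=\bar\alpha_1+\dots+\bar\alpha_m+\rho$ with all $\alpha_i\ne0$. Let $n=n(\theta)$ be the largest $m$ that occurs. By definition,

$$\epsilon^{\rm sd}_\theta=\sum_{k=0}^n\binom{-1/2}{k}[\mathcal R_k].\tag{3.1}$$

Here $\mathcal R_k$ parametrizes self-dual filtrations of class $\theta$ with quotients $G_1,\dots,G_k,G_0,G_k^\vee,\dots,G_1^\vee$, all semistable of slope $0$, and with $G_1,\dots,G_k\neq0$. The theorem of [B1] states that $\epsilon^{\rm sd}_\theta$ has pure virtual rank $0$.

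**3.2.2. Standard faces.** Consider a locally closed substack of a stack of self-dual objects or self-dual filtrations. A torus acting on such an object $E$ gives a decomposition $E=\bigoplus E_\omega$ into weight spaces, with $E_{-\omega}\simeq E_\omega^\vee$. The classes of the $E_\omega$ are constant on each face.

Call a face of dimension $m$ *standard* if its non-zero weights are exactly $\pm e_1,\dots,\pm e_m$. Its automorphisms then lie in the group $B_m$ of signed permutations.

Rescaling the dual pairs of weight spaces independently embeds any face in a standard one. In particular, maximal tori give standard faces. Their adjoint weights are differences of weights of $E$, so the kernels of these are among the hyperplanes

$$e_i=0,\qquad e_i=e_j,\qquad e_i=-e_j.\tag{3.2}$$

An intersection of such hyperplanes is again standard, in a suitable basis. So *flat faces are standard*, provided that on standard faces the numbers $n_{\mathfrak b}(H)$ are supported on (3.2). This holds for $d=0$.

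**3.2.3. Theorem.** *In the setting of §3.2.1, the statements (1.1) and (1.2) hold for every constructible function $\nu\colon\mathcal M^{\rm sd}_\theta\to\mathbb Z$.*

*Proof.* By (3.1), $\nu\cdot\epsilon^{\rm sd}_\theta$ is an integral combination of terms $\binom{-1/2}{k}[\mathcal R]$, with $\mathcal R\subset\mathcal R_k$ locally closed and bounded. It is fixed by $\Pi_0$. By Lemma 2.3.2, $\mathrm P(\nu\cdot\epsilon^{\rm sd}_\theta)$ is therefore an integral combination of terms

$$\binom{-1/2}{k}\cdot\frac1{|\operatorname{Aut}(\mathfrak b)|}\cdot\frac{\Omega(\mathfrak b,h)}{\det(\mathbb L-h)},\tag{3.3}$$

where $\mathfrak b$ is a standard face of such an $\mathcal R$, of dimension $m$, and $h\in B_m$ has no non-zero fixed vector. Every cycle of $h$ must then be negative, meaning that it contains an odd number of sign changes. Hence

$$\det(\mathbb L-h)=\prod_j(\mathbb L^{m_j}+1),\qquad\sum_jm_j=m.\tag{3.4}$$

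We claim that $m+k\le n$. The associated graded object of a point of $\mathcal R_{\mathfrak b}$ carries an action of $\mathbb G_m^m\times\mathbb G_m^k$, where the second factor scales the $G_i$. Its set of weights is constant on $\mathcal R_{\mathfrak b}$, so is preserved by $(h,1)$.

Let $K\subset\mathbb Q^m\oplus\mathbb Q^k$ be the common kernel of these weights. Since $h$ has no eigenvalue $1$, we have $K=(K\cap\mathbb Q^m)\oplus(K\cap\mathbb Q^k)$. Both summands vanish, because $\mathfrak b$ is standard and the $G_i$ are non-zero. So there are at least $m+k$ dual pairs of non-zero weights, which proves the claim.

The polynomial $\mathbb L^{m_j}+1$ is the product of the $\Phi_{2l}(\mathbb L)$ for which $m_j/l$ is an odd integer. Thus (3.4) divides $D=\prod_{l\le n}\Phi_{2l}(\mathbb L)^{\lfloor n/l\rfloor}$, and $D\cdot\mathrm P(\nu\cdot\epsilon^{\rm sd}_\theta)$ is a Laurent polynomial.

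On the other hand, $\binom{-1/2}{k}=(-4)^{-k}\binom{2k}{k}$. So (3.1) shows that $\mathrm P(\nu\cdot\epsilon^{\rm sd}_\theta)\in\mathbb Z[\frac12]((y^{-1}))$. This proves (1.1). Since $\Phi_{2l}(1)\in\{1,2\}$, the value at $y=1$ lies in $\mathbb Z[\frac12]$.

It remains to bound the power of $2$. The binomial coefficient in (3.3) has valuation $-k-v_2(k!)$. The order of $\operatorname{Aut}(\mathfrak b)$ divides $2^mm!$. At $y=1$, the numerator $\Omega(\mathfrak b,h)$ is an integer, and (3.4) divides $2^m$. So the valuation of (3.3) at $y=1$ is at least

$$-\bigl(k+2m+v_2(k!\,m!)\bigr)\ \ge\ -\bigl(2n+v_2(n!)\bigr),$$

since $k+m\le n$ and $k!\,m!$ divides $n!$. This proves (1.2). ∎

## 4. BPS invariants

### 4.1. The multiple cover formula

**4.1.1. The setting.** In the situation of §3.2.1, suppose we are given integer-valued functions $\chi(\alpha,\beta)$ and $s(\alpha)$ on classes, with $\chi$ biadditive and

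$$\chi(\alpha,\beta)=\chi(\beta^\vee,\alpha^\vee),\qquad s(\alpha+\beta)=s(\alpha)+s(\beta)+\chi(\alpha,\beta^\vee).$$

We evaluate them on self-dual classes through the underlying class. The main example is the Euler form, together with $s(\alpha)=\chi^{\rm sd}(\alpha,0)$ from [B1, §3.7].

We assume that $\tau$ is *generic*, meaning that

$$\chi(\alpha,\beta)=\chi(\beta,\alpha),\qquad s(\alpha)=s(\alpha^\vee)\tag{4.1}$$

for classes of semistable objects of slope $0$. This is automatic if all these classes satisfy $\alpha=\alpha^\vee$. Define

$$A_\alpha=(-y)^{\chi(\alpha,\alpha)}\mathrm P(\mathcal M_\alpha),\qquad A^{\rm sd}_\theta=(-y)^{s(\theta)}\mathrm P(\mathcal M^{\rm sd}_\theta),$$

and define $\mathsf J_\theta$ by

$$\sum_\theta\mathsf J_\theta\,x^\theta=\Bigl(1+\sum_{\alpha\ne0}A_\alpha x^{\bar\alpha}\Bigr)^{-1/2}\sum_\rho A^{\rm sd}_\rho x^\rho .\tag{4.2}$$

Our assumptions give $s(\bar\alpha+\rho)=s(\rho)+\chi(\alpha,\alpha)+2(s(\alpha)+\chi(\alpha,\rho))$. So the relations of [B1, §5.5] show that $\mathsf J_\theta=(-y)^{s(\theta)}\mathrm P(\mathrm J^{\rm sd}_\theta)$ under the condition (SdExt) there, which holds for quivers and curves. In that case, $\mathsf J_\theta(1)=\mathrm{DT}^{\rm sd,naïve}_\theta$.

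For surfaces, the same formula gives the modified invariants of [B1, §7.3]. In Kodaira dimension $0$, where (4.1) holds, their regularity at $y=1$ was left open there, and it follows from the next theorem.

**4.1.2. Theorem.** *In this setting, there are $\Omega^{\rm sd}_\rho,\Omega^D_\alpha\in\mathbb Z[y^{\pm1}]$ such that*

$$\sum_\theta\mathsf J_\theta\,x^\theta=\sum_\rho\Omega^{\rm sd}_\rho(y)\,x^\rho\,\exp\Biggl(\sum_{\alpha=\alpha^\vee\ne0}\ \sum_{k\ge1}\frac{(-1)^{\chi(\alpha,\rho)}\,\Omega^D_\alpha(y^k)}{2k\,(y^k+y^{-k})}\,x^{k\bar\alpha}\Biggr).\tag{4.3}$$

*The $\Omega^D_\alpha$ are determined by $\chi$, $s$, and the ordinary moduli stacks with their duality. Setting $y=1$ gives (1.3).*

### 4.2. Proof of the formula

**4.2.1. The even function.** Take $\mathcal X=\mathcal M^{\rm sd}_\theta$. Each $\mathcal X_{\mathfrak a}$ is a component of a product of semistable stacks, so $\mathcal X$ is bounded. For a face with weight spaces $E_\omega$, set

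$$d=-s(E_0)-\sum_{\{\pm\omega\},\ \omega\ne0}\chi(E_\omega,E_\omega).$$

The standard faces of dimension $m$ are the components of the stacks

$$\mathcal M_{\underline\alpha}=\mathcal M_{\alpha_1}\times\dots\times\mathcal M_{\alpha_m}\times\mathcal M^{\rm sd}_\rho,$$

for *labels* $\underline\alpha=(\alpha_1,\dots,\alpha_m;\rho)$ of total class $\theta$ with all $\alpha_i\neq 0$. Expanding $\chi$ and $s$ and using (4.1) shows that (2.1) holds on these faces, with

$$\Delta^{-1}=\prod_ie_i^{\,s(\alpha_i)+\chi(\alpha_i,\rho)}\prod_{i<j}(e_i-e_j)^{\chi(\alpha_i,\alpha_j)}(e_i+e_j)^{\chi(\alpha_i,\alpha_j^\vee)}.\tag{4.4}$$

Every face embeds in a standard one, so $d$ is even. By §3.2.2, flat faces are standard.

The group $B_m$ acts by permuting and dualizing the factors. For $g\in B_m$ fixing $\underline\alpha$, define $A(\underline\alpha,g)$ and $b(\underline\alpha,g)$ by summing over the components of $\mathcal M_{\underline\alpha}$ preserved by $g$. Then (2.2) becomes

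$$A(\underline\alpha,g)=\sum_{m'\ge m}\frac1{|B_{m'}|}\sum_{\underline\beta,\,h,\,i}b(\underline\beta,h).\tag{4.5}$$

Here $\underline\beta$ is a label of length $m'$, fixed by $h\in B_{m'}$. The map $i$ is an embedding $\mathbb Z^m\to\mathbb Z^{m'}$ that merges $\underline\beta$ into $\underline\alpha$, and satisfies $hi=ig$. Such an embedding is a partition of $\{1,\dots,m'\}$ into $m$ non-empty signed blocks and a zero block.

The terms with $m'=m$ add up to $b(\underline\alpha,g)$, so (4.5) determines $b$.

**4.2.2. The left-hand side.** Let $D$ be the duality. For $\alpha=\alpha^\vee$, put

$$A^D_\alpha=(-1)^{s(\alpha)}(-y)^{\chi(\alpha,\alpha)}\mathrm P(\mathcal M_\alpha;D).$$

We claim that

$$A(\underline\alpha,g)=A^{\rm sd}_\rho\prod_{\text{positive cycles}}A_\alpha(y^k)\prod_{\text{negative cycles}}(-1)^{\chi(\alpha,\rho)}A^D_\alpha(y^k),\tag{4.6}$$

where $k$ is the length of a cycle of $g$, and $\alpha$ is a class occurring in it.

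After conjugation, we may assume that positive cycles contain no sign changes. Then the class is constant along each cycle, and is self-dual along negative ones. By the Künneth formula, a cycle contributes $\mathrm P(\mathcal M_\alpha)$ or $\mathrm P(\mathcal M_\alpha;D)$, evaluated at $y^k$.

For the sign, consider (4.4). The product of the factors joining two different cycles is invariant. Indeed, if either cycle is negative, the two exponents agree and the product is a power of $\prod(e_i^2-e_j^2)$. The factors $e_i\pm e_j$ within a cycle contribute $(-1)^{(k-1)\chi(\alpha,\alpha)}$, which turns $(-y)^{k\chi(\alpha,\alpha)}$ into $(-y^k)^{\chi(\alpha,\alpha)}$. The factors $e_i$ contribute $(-1)^{s(\alpha)+\chi(\alpha,\rho)}$ for each negative cycle. This proves (4.6).

**4.2.3. The solution.** We work with super vector spaces graded by weight, and take supercharacters. Every virtual character of $\mathbb Z_2$ arises from such a space.

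By induction on $\alpha$, we can therefore choose $\mathbb V=\bigoplus_{\alpha\ne0}\mathbb V_\alpha$, with an involution $D\colon\mathbb V_\alpha\to\mathbb V_{\alpha^\vee}$, such that $\operatorname{Sym}(\mathbb V)_\alpha$ has character $A_\alpha$, and $D$ has trace $A_\alpha^D$ on it when $\alpha=\alpha^\vee$. Write $V_\alpha$ and $V^D_\alpha$ for the character of $\mathbb V_\alpha$ and the trace of $D$ on it.

Let $D_\rho$ be the involution acting as $(-1)^{\chi(\alpha,\rho)}D$ on $\mathbb V_\alpha$. Let $\mathbb V_{/\rho}$ be its space of coinvariants, graded by the classes $\bar\alpha$. By induction on $\theta$, choose spaces $\mathbb W_\rho$, with characters $W_\rho$, such that

$$\mathbb H=\bigoplus_\rho\mathbb W_\rho\otimes\operatorname{Sym}(\mathbb V_{/\rho})$$

has character $A^{\rm sd}_\theta$ in each degree $\theta$.

Put $\mathbb B_{\underline\beta}=\mathbb V_{\beta_1}\otimes\dots\otimes\mathbb V_{\beta_{m'}}\otimes\mathbb W_{\rho'}$ for $\underline\beta=(\beta_1,\dots,\beta_{m'};\rho')$. The group $B_{m'}$ acts on the sum of these spaces by permutations and by $D_{\rho'}$.

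If we substitute $\operatorname{tr}(h\mid\mathbb B_{\underline\beta})$ for $b(\underline\beta,h)$, the right-hand side of (4.5) becomes the trace of $g$ on

$$\bigoplus_{m'}\Bigl(\bigoplus_{\underline\beta,\,i}\mathbb B_{\underline\beta}\Bigr)_{B_{m'}}\simeq\ \operatorname{Sym}(\mathbb V)_{\alpha_1}\otimes\dots\otimes\operatorname{Sym}(\mathbb V)_{\alpha_m}\otimes\mathbb H_\rho .$$

In this isomorphism, the $m$ signed blocks give the first $m$ factors, and the zero block gives the last.

On the summand containing $\mathbb W_{\rho'}$, the $j$-th sign change acts by $(-1)^{\chi(\alpha_j,\rho')}D$. For $\alpha=\alpha^\vee$, we have $\chi(\alpha,\beta+\beta^\vee)=2\chi(\alpha,\beta)$, so $\chi(\alpha,\rho')\equiv\chi(\alpha,\rho)\pmod 2$. The trace of $g$ is therefore (4.6). By uniqueness, $b(\underline\beta,h)=\operatorname{tr}(h\mid\mathbb B_{\underline\beta})$.

**4.2.4. Conclusion.** Taking the label $(\,;\rho)$, and the label $(\alpha;0)$ with $h=-1$, Theorem 2.2.2 shows that

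$$\Omega^{\rm sd}_\rho:=W_\rho,\qquad\Omega^D_\alpha:=(y+y^{-1})\,V_\alpha^D$$

lie in $\mathbb Z[y^{\pm1}]$. The character of $\mathbb V_{/\rho}$ is

$$\tfrac12\sum_\alpha V_\alpha\,x^{\bar\alpha}+\tfrac12\sum_{\alpha=\alpha^\vee}(-1)^{\chi(\alpha,\rho)}V^D_\alpha\,x^{\bar\alpha}.$$

If a space has character $f(y,x)$, its symmetric algebra has character $\exp\sum_k\frac1kf(y^k,x^k)$. Insert the character of $\mathbb H$ into (4.2). The contribution of the first sum above cancels the factor with exponent $-1/2$, and that of the second gives (4.3). ∎

## 5. Self-dual quivers

### 5.1. Optimality

**5.1.1.** Consider symplectic vector spaces, with $\theta=2n$, so that $n(\theta)=n$. We insert the motives of $B\mathrm{GL}(n)$ and $B\mathrm{Sp}(2n)$ into (4.2), and write $x=x^{\bar1}$. Euler's product identity gives

$$\sum_nA_nx^n=\prod_{i\ge0}(1-y^{-1-2i}x),\qquad\sum_nA^{\rm sd}_{2n}x^n=\prod_{i\ge0}(1-y^{-3-4i}x).$$

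Taking logarithms, we obtain

$$\sum_n\mathsf J_{2n}\,x^n=\exp\sum_{k\ge1}\frac{x^k}{2k\,(y^k+y^{-k})}.$$

At $y=1$, this is $(1-x)^{-1/4}$, as predicted in [B1, §6.4]. Its $n$-th coefficient has denominator exactly $2^{2n+v_2(n!)}$, so (1.2) is optimal.

At $y=e^{\pi\sqrt{-1}/2m}$, the pole of order $\lfloor n/m\rfloor$ in $\mathsf J_{2n}$ comes only from the corresponding power of the term $k=m$. That power is multiplied by the coefficient of $x^{n-m\lfloor n/m\rfloor}$. This coefficient is positive, because $y^k+y^{-k}>0$ for $k<m$. So every exponent in (1.1) is attained.

### 5.2. Behrend weights

**5.2.1.** Let $Q$ have vertices $1,0,1^\vee$, with one arrow in each direction between each pair of distinct vertices. Give it the evident self-dual structure, with all signs $+1$. Its Euler forms satisfy (4.1) for all classes.

Let $W$ be the triangle $1\to0\to1^\vee\to1$, which is a self-dual potential. Let $\theta=(1,1,1)$, and let $\tau_t=(t,0,-t)$. We consider the invariants $\mathrm{DT}^{\rm sd}_\theta=\int\epsilon^{\rm sd}_\theta\cdot\nu\,d\chi$ of [B1, §6.5], where $\nu$ is the Behrend function.

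**5.2.2. Proposition.** *The invariant $\mathrm{DT}^{\rm sd}_\theta(\tau_t)$ equals $-1$ for $t>0$, $-\frac12$ for $t=0$, and $0$ for $t<0$.*

*Proof.* A self-dual representation of $Q$ of class $\theta$ is given by four scalars

$$a\colon1\to0,\qquad a'\colon0\to1,\qquad b\colon1^\vee\to1,\qquad b'\colon1\to1^\vee,$$

up to the action of $G=\mathbb G_m\times\mathbb Z_2$. The relations are $a^2=ab=0$. So the moduli stack is $[Y/G]$, where $Y=\operatorname{Crit}(ba^2)\subset\mathbb A^4$ is supported on $\{a=0\}$.

The Milnor fibre of $ba^2$ has Euler characteristic $2$ where $b\ne0$, and $0$ where $b=0$. Since $\dim G=1$, the Behrend function of the stack is $1$ where $b\ne0$, and $-1$ where $b=0$.

The only possible non-zero isotropic subobjects are the simple objects at $1$ and at $1^\vee$. They occur on $Y^+=\{b'=0\}$ and $Y^-=\{b=a'=0\}$, respectively. Thus $\epsilon^{\rm sd}_\theta(\tau_t)$ is the quotient by $G$ of

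$$[Y]-[Y^+],\qquad [Y]-\tfrac12[Y^+]-\tfrac12[Y^-],\qquad [Y]-[Y^-]$$

for $t>0$, $t=0$ and $t<0$, respectively.

A representation $V$ of $G$ has $\mathrm P([V/G])=\mathbb L^{\dim V}/(\mathbb L-1)$. So the $\nu$-weighted contributions of $Y$, $Y^+$ and $Y^-$ are

$$\frac{\mathbb L^3-2\mathbb L^2}{\mathbb L-1},\qquad\frac{\mathbb L^2-2\mathbb L}{\mathbb L-1},\qquad\frac{-\mathbb L}{\mathbb L-1}.$$

The three integrals are then $\mathbb L(\mathbb L-2)$, $\mathbb L(\mathbb L-\frac32)$ and $\mathbb L(\mathbb L-1)$. Now set $\mathbb L=1$. ∎

**5.2.3.** No non-zero class $\alpha=\alpha^\vee$ has $\bar\alpha\le\theta$. So a formula of the form (1.3) would force $\mathrm{DT}^{\rm sd}_\theta(\tau_0)$ to be an integer, which it is not. The bound (1.2) still holds, with $n=1$.

Also, $\bar\chi=\bar\chi^{\rm sd}=0$ for $Q$, so the wall-crossing conjecture of [B1, §6.5] predicts that the invariant is independent of $t$. That conjecture is therefore false as stated. The same objection applies to any numerical wall-crossing formula with these weights and coefficients; compare [B2, §5].

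The cause is that, where $b\ne0$, a stabilizer element can act by $-1$ on the vanishing cycle of $a^2$, and the Behrend function does not record this action. The example does not affect the motivic wall-crossing formula of [B2].

## Appendix A. Proof of the integrality theorem

The proof has two classical ingredients. The first is Borel's theorem that the variety of maximal tori of a group is rationally acyclic. The second is Whitney's expansion over subsets of a hyperplane arrangement.

### A.1. Maximal tori

**A.1.1. Lemma.** *A bounded stack $\mathcal X$ has a finite stratification such that each stratum $\mathcal S$ carries the following data:*

- *the face $\mathfrak t$ of a maximal torus of the stabilizer of a point of $\mathcal S$;*
- *a finite subgroup $\Gamma\subset\operatorname{Aut}(\mathfrak t)$, preserving the multiset $\Psi$ of non-zero adjoint weights of this torus;*
- *a function $Q\colon\Gamma\to\mathbb Z[y^{\pm1}]$.*

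*For every face $\mathfrak a$, the set $\operatorname{Hom}(\mathfrak a,\mathfrak t)$ is finite, and*

$$\mathrm P(\mathcal X_{\mathfrak a}\times_{\mathcal X}\mathcal S;g)=\frac1{|\Gamma|}\sum_{w\in\Gamma}\ \sum_{\substack{i\colon\mathfrak a\to\mathfrak t\\ wi=ig}}\frac{\mathbb L^{-|\Psi_i|}\,Q(w)}{\det(\mathbb L-w\mid F_{\mathfrak t})},\tag{A.1}$$

*where $\Psi_i\subset\Psi$ consists of the weights vanishing on the image of $i$.*

Every face maps to one of the faces $\mathfrak t$, so all sets $\operatorname{Hom}(\mathfrak a,\mathfrak b)$ are finite.

*Proof.* By noetherian induction, it suffices to find one non-empty open $\mathcal S\subset\mathcal X_{\rm red}$ with these properties. We may take $\mathcal S$ to be a gerbe over a smooth connected variety $Z$.

Choose an object and a maximal torus over an algebraic closure of $\mathbb C(Z)$, and spread them out. After shrinking $Z$, we obtain a connected finite étale cover $Z'\to Z$ over which $\mathcal S$ is $B\mathbf G$. Here $\mathbf G$ is a smooth affine group scheme, containing a split torus $T$ of rank $r$ that is maximal in every fibre, and $N_{\mathbf G}(T)/C_{\mathbf G}(T)$ is finite and constant.

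Consider the stack of pairs $(x,\iota)$, where $x\in\mathcal S$ and $\iota$ identifies $\mathbb G_m^r$ with a maximal torus of $\operatorname{Aut}(x)$. Over $Z'$, it is a disjoint union of copies of $BC_{\mathbf G}(T)$, permuted transitively by $\mathrm{GL}(r,\mathbb Z)$. Let $\mathcal T$ be a connected component of this stack, $\mathfrak t$ its face, and $\Gamma$ its stabilizer in $\mathrm{GL}(r,\mathbb Z)$. Then $\Gamma$ is finite, and $\mathcal T$ is a gerbe over a finite étale cover $Z''$ of $Z$.

The identity component of $C_{\mathbf G}(T)$ is, fibrewise, the product of $T$ and a unipotent group, of dimension $u$, say. So $\iota$ identifies the cohomology of the fibres of $\mathcal T\to Z''$ with $\operatorname{Sym}(F_{\mathfrak t}^\vee)$. By Poincaré duality on the fibres and the Leray spectral sequence,

$$\mathrm P(\mathcal T;w)=\frac{Q(w)}{\det(\mathbb L-w\mid F_{\mathfrak t})},\qquad Q(w)=\mathbb L^{-u}\,\mathrm P(Z'';w).\tag{A.2}$$

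Now consider the stack of points $(x,\iota)\in\mathcal X_{\mathfrak a}$ over $\mathcal S$, together with a maximal torus containing the image of $\iota$. This stack is

$$\bigl[(\mathcal T\times\operatorname{Hom}(\mathfrak a,\mathfrak t))/\Gamma\bigr].$$

It is smooth and surjective over the reduction of $\mathcal X_{\mathfrak a}\times_{\mathcal X}\mathcal S$. On the component given by $i$, a fibre is the variety $C^\circ/N_{C^\circ}(T)$ of maximal tori in the centralizer $C$ of $\iota$. It is connected, of dimension $|\Psi_i|$.

Hence the $\Gamma$-orbits in $\operatorname{Hom}(\mathfrak a,\mathfrak t)$ correspond to the components of $\mathcal X_{\mathfrak a}\times_{\mathcal X}\mathcal S$, and there are finitely many.

Each fibre has the rational cohomology of a point, since $H^*(C^\circ/T)$ is the regular representation of the Weyl group. So the trace map identifies the compactly supported cohomology of each component with that of its image, up to a twist by $\mathbb L^{|\Psi_i|}$. Taking the trace of $g$ on $\Gamma$-invariants and using (A.2) gives (A.1). ∎

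### A.2. Proof of Theorem 2.2.2

**A.2.1. Uniqueness and integrality.** In (2.2), the term $\mathfrak b=\mathfrak a$ equals $b(\mathfrak a,g)$, and all other non-zero terms have $\dim\mathfrak b>\dim\mathfrak a$. So a finitely supported solution is unique.

If $b(\mathfrak b,-)$ is a virtual character, its term in (2.2) is the character of

$$\bigl(\mathbb Q[\operatorname{Hom}(\mathfrak a,\mathfrak b)]\otimes b(\mathfrak b,-)\bigr)_{\operatorname{Aut}(\mathfrak b)}.$$

By descending induction on the dimension, any finitely supported solution consists of virtual characters. The function $\det(\mathbb L-h)$ is also a virtual character, so $\Omega(\mathfrak b,-)$ is one too.

It remains to construct a solution supported on finitely many flat faces, with $\Omega(\mathfrak b,h)\in\mathbb Q[y^{\pm1}]$.

**A.2.2. Orbits of walls.** Fix a stratum as in Lemma A.1.1, and an element $w\in\Gamma$. Let $O$ run over the orbits of $w$ on the finite set of walls in $F_{\mathfrak t}$. For $H\in O$, define a sign $\varepsilon_O$ by $w^{|O|}\ell_H=\varepsilon_O\ell_H$. Let $n_O=n_{\mathfrak t}(H)$, and let $\psi_O$ be the number of weights in $\Psi$ with kernel $H$.

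If $\varepsilon_O=-1$, then $w^{|O|}$ exchanges these weights with their negatives, so $\psi_O$ is even. Put

$$z_O=\bigl(\varepsilon_O\,\mathbb L^{|O|}\bigr)^{-n_O-\psi_O}.$$

Suppose that $wi=ig$. The image $F$ of $i$ is $w$-stable, so it lies in all the hyperplanes of an orbit or in none. We write $O\supset F$ in the first case. Since $w$ multiplies $\prod_{H\in O}\ell_H$ by $\varepsilon_O$, §2.2.1 gives

$$\operatorname{sgn}(g)\,(-y)^{-d(\mathfrak a)}\,\mathbb L^{-|\Psi_i|}=\operatorname{sgn}(w)\,(-y)^{-d(\mathfrak t)}\prod_{O\supset F}z_O .$$

For a set $J$ of orbits, let $S_J$ be the intersection of all the hyperplanes in these orbits. It is a flat face, and $w$ restricts to an automorphism of it. Writing $z_O=1+(z_O-1)$, we get

$$\prod_{O\supset F}z_O=\sum_{J\colon F\subset S_J}\ \prod_{O\in J}(z_O-1).$$

Substituting into (A.1), the contribution of the stratum to $A(\mathfrak a,g)$ is

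$$\sum_{w,J}N(\mathfrak a,g;S_J,w|_{S_J})\cdot c(w,J),\qquad c(w,J)=\frac{\operatorname{sgn}(w)\,(-y)^{-d(\mathfrak t)}\,Q(w)}{|\Gamma|}\cdot\frac{\prod_{O\in J}(z_O-1)}{\det(\mathbb L-w\mid F_{\mathfrak t})}.\tag{A.3}$$

The coefficients $c(w,J)$ do not depend on $(\mathfrak a,g)$.

**A.2.3. Cancellation of poles.** The characteristic polynomial of $w$ on the formal direct sum $\bigoplus_{H\in O}\mathbb Q\,\ell_H$ is $\mathbb L^{|O|}-\varepsilon_O$. This divides $z_O-1$ in $\mathbb Z[\mathbb L^{\pm1}]$.

The direct sum of these spaces over $O\in J$ maps equivariantly onto $(F_{\mathfrak t}/S_J)^\vee$. A rational matrix of finite order has the same characteristic polynomial as its dual. Therefore $\det(\mathbb L-w\mid F_{\mathfrak t}/S_J)$ divides $\prod_{O\in J}(z_O-1)$, and

$$\det(\mathbb L-w\mid S_J)\cdot c(w,J)\in\mathbb Q[y^{\pm1}].$$

Finally, sum (A.3) over all strata. Define $b(\mathfrak b,h)$ to be the order of the centralizer of $h$ in $\operatorname{Aut}(\mathfrak b)$, multiplied by the sum of the $c(w,J)$ for which $(S_J,w|_{S_J})\simeq(\mathfrak b,h)$. This solves (2.2), is supported on finitely many flat faces, and has $\Omega(\mathfrak b,h)\in\mathbb Q[y^{\pm1}]$, as required. ∎
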